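# Every chainable continuum other than the arc has continuum many planar embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nondegenerate chainable continuum that is not an arc. We prove that the plane contains $2^{\aleph_0}$ copies of $X$, no two of which are related by a homeomorphism of the plane. More precisely, eventual equality of binary sequences reduces continuously to equivalence of planar embeddings of $X$. This answers Mayer's question for the standard notion of equivalence, and two further questions of Anušić, Bruin and Činč.

## 1. Introduction

Following [ABC2], two embeddings $\varphi,\psi\colon X\to\mathbb R^2$ are *equivalent* if some homeomorphism $h$ of $\mathbb R^2$ satisfies $h(\varphi(X))=\psi(X)$. They are *strongly equivalent* if $h$ can be chosen with $h\circ\varphi=\psi$. Inequivalence is the stronger conclusion, since it must take every self-homeomorphism of $X$ into account.

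Every chainable continuum embeds in the plane [Bi]. Mayer asked whether every indecomposable chainable continuum has uncountably many inequivalent embeddings ([L2, Problem 141], [ABC2, Question 1]).

**Previous results.** The best general result concerns strong equivalence. Anušić, Bruin and Činč [ABC2] proved that a chainable continuum containing a nondegenerate indecomposable subcontinuum has uncountably many embeddings that are pairwise not strongly equivalent. Ammerlaan, Anušić and Hoehn derived the same conclusion from their solution of the Nadler–Quinn problem [AAH, Corollary 7.1]. Their term "equivalent" means strongly equivalent, and they leave the hereditarily decomposable case as a question.

For equivalence, uncountable families were known for particular continua:

- the pseudo-arc (Lewis [L1]);
- the $\sin(1/x)$-continuum and Knaster continua (Mayer [Ma]);
- unimodal inverse limits of positive entropy [ABC1];
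- the Knaster accordion (Ozbolt [O]).

Questions 6 and 7 of [ABC2] ask which hereditarily decomposable chainable continua have uncountably many embeddings, and whether any chainable continuum other than the arc has only countably many.

**New results.** We remove the indecomposability hypothesis, replace strong equivalence by equivalence, and determine the exact number of classes.

**Theorem 1.** *Let $X$ be a nondegenerate chainable continuum that is not an arc. There are embeddings $\Phi_\xi\colon X\to\mathbb R^2$, depending continuously on $\xi\in\{0,1\}^{\mathbb N}$ in the uniform metric, for which the following are equivalent:*

1. *$\xi$ and $\xi'$ differ in finitely many places;*
2. *$\Phi_\xi$ and $\Phi_{\xi'}$ are strongly equivalent;*
3. *$\Phi_\xi$ and $\Phi_{\xi'}$ are equivalent.*

*Moreover, no orientation-reversing homeomorphism of the plane maps any $\Phi_\xi(X)$ onto any $\Phi_{\xi'}(X)$.*

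**Corollary 2.** *For either notion of equivalence, the arc has exactly one class of planar embeddings, and every other nondegenerate chainable continuum has exactly $2^{\aleph_0}$. In the latter case no real-valued Borel function of the embedding is a complete invariant.*

The statement about the arc is the Schoenflies theorem for arcs. The rest follows from Theorem 1: there are only $2^{\aleph_0}$ continuous maps $X\to\mathbb R^2$, while eventual equality has countable classes and no real-valued Borel complete invariant [G, Proposition 6.1.7].

**Method.** We build a sequence of spirals into the embedding. The $k$-th spiral turns in the positive direction. Its core contains a much longer spiral whose direction $\sigma_k$ is free. We arrange that large negative winding of the continuum around a point of its complement can occur only after that point has travelled into a core. If $\sigma_k=+1$, negative winding on the scale of the $k$-th long spiral can be reached only through a later core, where the winding is far larger. Homeomorphisms of the plane preserve this property up to a bounded error, so they determine the tail of $(\sigma_k)$.

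Several ingredients are classical: nested discs [Bi], approximation of bonding maps [Br, Mi], distinguishing continua by spiral patterns [W], and measuring the rotation of twist maps by sign changes (see for example [An]). We prove the versions we need.

We use the following standard facts [N].

- A nondegenerate chainable continuum is an inverse limit of arcs with surjective bonding maps. If it is locally connected, it is an arc.
- A continuum that is a finite union of subcontinua of diameter less than $\delta$, for every $\delta>0$, is locally connected.
- A nondegenerate indecomposable continuum has infinitely many composants, and no proper subcontinuum meets two of them.

All maps are continuous. For an inverse sequence with maps $f_n\colon I_{n+1}\to I_n$ we write $f_{j,n}=f_j\circ\dots\circ f_{n-1}$, with $f_{n,n}$ the identity.

## 2. A normal form for the bonding maps

Put $J=[-1,1]$ and
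$$
z(t)=\begin{cases}t+2,&t\le -1,\\ -t,&|t|\le 1,\\ t-2,&t\ge1,\end{cases}
\qquad\qquad v(t)=1-|t-1|\quad(-1\le t\le3).
$$
Then $z(J)=z([-3,3])=J$. The iterate $z^L$ maps each interval $J+2i$ with $|i|\le L$ isometrically onto $J$. The orientations alternate, and the first and last are increasing. Also $z^L(t)=t+2L$ for $t\le-2L-1$, and $z^L(t)=t-2L$ for $t\ge 2L+1$.

Call $t$ a *left maximum* of an interval map $f$ if $f(t')\le f(t)$ for all $t'\le t$. Call it a *right minimum* if $f(t')\ge f(t)$ for all $t'\ge t$. Every $t\ge1$ is a right minimum of $z$. Every $t$ with $|t|\ge3$ is both a left maximum and a right minimum of $z$.

Fix integers $s_k<m_k<e_k$ for $k\ge1$ by
$$
s_1=1,\qquad m_k=(k+1)s_k,\qquad e_k=(k+1)m_k,\qquad s_{k+1}=e_k+2 .
$$
Let $X$ be as in Theorem 1. Put $S=\{s_k:k\ge1\}$ if $X$ is indecomposable, and $S=\emptyset$ otherwise.

**Proposition 3.** *$X$ is homeomorphic to an inverse limit of compact intervals $I_n$, $n\ge0$, with surjective bonding maps $f_n$, for which there are $\varepsilon>0$ and a point $b=(b_n)$ of the inverse limit with the following properties for all $k$.*

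- **(N1)** *$I_n\supset[-1,\,1+2(n-s_k)]$ for $s_k\le n\le e_k$, and $f_n=z|_{I_{n+1}}$ for $s_k\le n<e_k$.*
- **(N2)** *The interval $f_{0,s_k}(J)$ has length at least $\varepsilon$.*
- **(N3)** *If $n\notin S$, then $b_{n+1}$ is a left maximum of $f_n$. If $n\in S$ or $m_k\le n<e_k$, then $b_{n+1}$ is a right minimum of $f_n$.*
- **(N4)** *If $X$ is indecomposable, then $I_{s_k-1}=J$, $I_{s_k}=[-1,3]$, $I_{s_k+1}=[-1,5]$, $f_{s_k-1}=v$ and $f_{e_k}(-1)\in J$.*

*Proof.* Write $X=\varprojlim(J,u_\mu)_{\mu\ge0}$ with surjective $u_\mu$, and let $\pi_\mu$ be the projections.

**Limits of intervals.** Embed the $\nu$-th factor in the Hilbert cube by
$$t\mapsto(u_{0,\nu}(t),\dots,u_{\nu,\nu}(t),0,0,\dots).$$
Given closed intervals $K_\nu\subset J$ for infinitely many $\nu$, their images converge along a subsequence, in the Hausdorff metric, to a subcontinuum $K$ of $X$. Along this subsequence $u_{\mu,\nu}(K_\nu)\to\pi_\mu(K)$. Moreover, $K$ contains each $x\in X$ for which $\pi_\nu(x)\in K_\nu$ infinitely often along the subsequence.

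**Approximation.** We shall choose $0=\mu_1<\mu_2<\cdots$ and surjections $g_k\colon J\to J$ recursively. Given $\mu_1,\dots,\mu_k$ and $g_1,\dots,g_{k-1}$, choose $\lambda_k>0$ and then $\tau_k\in(0,1)$ so that
$$
\begin{aligned}
|t-t'|\le2\lambda_k&\ \Longrightarrow\ |u_{\mu,\mu_k}(t)-u_{\mu,\mu_k}(t')|<1/k&&(\mu\le\mu_k),\\
|t-t'|\le\tau_k&\ \Longrightarrow\ |g_{j,k}(t)-g_{j,k}(t')|\le2^{-k}\lambda_j&&(j\le k).
\end{aligned}
$$
We then choose $\mu_{k+1}$ and $g_k$ with $\|g_k-u_{\mu_k,\mu_{k+1}}\|\le\tau_k$.

For any such choices, $g_{j,k}\circ\pi_{\mu_k}$ stays within $\lambda_j$ of $\pi_{\mu_j}$ and converges uniformly, as $k\to\infty$, to a surjection $\psi_j\colon X\to J$. We have $\psi_j=g_j\circ\psi_{j+1}$. The map $(\psi_j)_j\colon X\to\varprojlim(J,g_k)$ is onto by compactness and injective by the choice of the $\lambda_j$. It is therefore a homeomorphism. We also have
$$
|t-t'|\le\tau_k\ \Longrightarrow\ |g_{1,k}(t)-u_{0,\mu_k}(t')|\le2\lambda_1. \tag{1}
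$$

At step $k$ write $L=e_k-s_k$ and $\tau=\tau_k$. We shall construct $g=g_k$ together with a factorization into surjections
$$g=F\circ z^L\circ\tilde g.$$
We then put $f_{s_k-1}=F$, $f_n=z$ for $s_k\le n<e_k$, and $f_{e_k}=\tilde g$. Factoring the bonding maps does not change the inverse limit.

**Case 1: $X$ is indecomposable.** Choose $L+4$ points in different composants. For large $\nu$ their $\nu$-th coordinates are distinct, and the interval between any two of these coordinates has $u_{\mu_k,\nu}$-image containing $[-1+\tau,1-\tau]$. Otherwise a limit of such intervals would be a proper subcontinuum meeting two composants.

Fix such a $\nu=\mu_{k+1}>\mu_k$. Let $g$ be $u_{\mu_k,\nu}/(1-\tau)$, truncated to take values in $J$. Then $g$ is within $\tau$ of $u_{\mu_k,\nu}$, and it maps each of $L+3$ nonoverlapping intervals onto $J$.

Put $F=v$ and $I_{s_k+i}=[-1,3+2i]$ for $0\le i\le L$. The map $P=v\circ z^L$ sends each $J+2i$, $0\le i\le L+1$, isometrically onto $J$. Choose $t_0<\dots<t_{L+2}$ with $g(t_i)=P(2i-1)$, and define
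$$\tilde g=(P|_{J+2i})^{-1}\circ g\quad\text{on }[t_i,t_{i+1}].$$
Use the formula for $i=0$ also on $[-1,t_0]$, and the formula for $i=L+1$ also on $[t_{L+2},1]$. Then $\tilde g\colon J\to I_{e_k}$ is a continuous surjection, $g=P\circ\tilde g$, and $\tilde g(-1)\in J$. This gives (N1), (N4), and (N2) with $\varepsilon=2$.

Start with any $b_0\in J$. Recursively set $b_{s_k+i}=b_{s_k-1}+2i$ for $0\le i\le L$, and let $b_{e_k+1}$ be the least $\tilde g$-preimage of $b_{e_k}$. This last point is a left maximum of $\tilde g$, because $\tilde g(-1)\le1\le b_{e_k}$. The point $b_{s_k}\in J$ is a left maximum of $v$. Finally, $b_{s_k+1}\ge1$ and $b_{s_k+i}\ge3$ for $2\le i\le L$. So (N3) holds.

**Case 2: $X=A\cup A'$ with $A,A'$ proper subcontinua.** For large $\mu$, the sets $\pi_\mu(A)$ and $\pi_\mu(A')$ are proper subintervals covering $J$. After discarding finitely many factors and reflecting some others, we may assume that
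$$\pi_\mu(A)=[-1,\alpha_\mu]\quad\text{with }\alpha_\mu<1\quad\text{for all }\mu .$$

We claim that there are $\mu$ and $\varepsilon>0$ for which the maximal number of nonoverlapping intervals with $u_{\mu,\nu}$-image of length at least $5\varepsilon$ is unbounded in $\nu$. (For each fixed $\nu$ this number is finite.) If not, then for all $\mu$ and $\varepsilon$ we can cut $J$ into intervals with $u_{\mu,\nu}$-images of length at most $5\varepsilon$, using a number of intervals bounded independently of $\nu$. Their limits are finitely many subcontinua that cover $X$ and have $\pi_\mu$-images of length at most $5\varepsilon$. Thus $X$ is a finite union of arbitrarily small subcontinua, and hence an arc. This contradiction proves the claim.

Discarding more factors, assume that the claim holds with $\mu=0$. In the approximation scheme take
$$\lambda_1<\min\{\varepsilon,(1-\alpha_0)/2\}.$$

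At step $k$, let $R=5(2L+2)$ and fix an integer $q>2/\tau$. Choose $\nu=\mu_{k+1}>\mu_k$ so that there are $R^q$ nonoverlapping intervals with $u_{0,\nu}$-images of length at least $5\varepsilon$. Call them marked, and write $u=u_{\mu_k,\nu}$.

An interval $K$ containing $R^i$ marked intervals, $i\ge1$, splits into $R$ consecutive pieces containing $R^{i-1}$ marked intervals each. Start with $K=J$. If the $u$-image of some piece is shorter than $u(K)$ by more than $\tau$, replace $K$ by that piece and repeat. This cannot happen $q$ times. We obtain an interval $K=K_1\cup\dots\cup K_R$ that contains a marked interval and for which no $u(K_i)$ is shorter than $u(K)$ by more than $\tau$.

Write $u(K)=[c-\tau,c'+\tau]$. If this interval had length at most $2\tau$, then (1), applied at its midpoint, would bound the length of $u_{0,\nu}(K)$ by $4\lambda_1<5\varepsilon$. Hence $c<c'$, and every $u(K_i)$ contains $[c,c']$. By (1) again,
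$$
\operatorname{length}g_{1,k}([c,c'])\ge5\varepsilon-4\lambda_1\ge\varepsilon. \tag{2}
$$

Fix a point where $u=-1$ and a point where $u=1$. Divide the $K_i$ into five consecutive groups of $2L+2$. The union of one group avoids both points. In that union choose $t_0<\dots<t_{2L+1}$ with $u(t_i)=c$ for even $i$ and $u(t_i)=c'$ for odd $i$. Define $g$ by truncating $u$ to take values in $[c,c']$ on $[t_0,t_{2L+1}]$, and leaving it unchanged elsewhere. Then $g$ is a continuous surjection within $\tau$ of $u$.

For $0\le i\le L$ put
$$I_{s_k+i}=[-2-t_0-2i,\ 2-t_{2L+1}+2i].$$
On $J$, let $F$ be the increasing affine map onto $[c,c']$. On the rest of $I_{s_k}$ put $F(t)=g(t+1+t_0)$ for $t\le-1$, and $F(t)=g(t-1+t_{2L+1})$ for $t\ge1$. Define
$$
\tilde g(t)=\begin{cases}
t-t_0-2L-1,&t\le t_0,\\
\big((F\circ z^L)|_{J+2(i-L)}\big)^{-1}(g(t)),&t_i\le t\le t_{i+1},\quad 0\le i\le2L,\\
t-t_{2L+1}+2L+1,&t\ge t_{2L+1}.
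\end{cases}
$$
These maps are continuous surjections, and $g=F\circ z^L\circ\tilde g$. Property (N1) is clear, and (N2) is (2).

Let $b_0=1$ and $b_{n+1}=\min f_n^{-1}(b_n)$. Then $b_{n+1}$ is a left maximum provided that $f_n(\min I_{n+1})\le b_n$. This holds for the factors $z$ and $\tilde g$, which send left endpoints to left endpoints. For the factor $F$ we have
$$F(\min I_{s_k})=g(-1)\le\alpha_{\mu_k}+\tau<b_{s_k-1}.$$
Indeed, if the last inequality failed, (1) would give $1=g_{1,k}(b_{s_k-1})\le\alpha_0+2\lambda_1<1$.

Finally, the least $z$-preimage of $t$ is $t-2$ if $t\le1$, and $t+2$ if $t>1$. So $|b_n|\ge3$ for $s_k+2\le n\le e_k$. This completes (N3). ∎

From now on $X$ denotes the inverse limit of Proposition 3.

## 3. The embeddings

Extend $f_n$ continuously to $\mathbb R$ by making it constant on each component of $\mathbb R\setminus I_{n+1}$. This preserves (N3). Put $Y_n=2+\max\{|t|:t\in I_{n+1}\}$.

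For $\sigma=(\sigma_k)_{k\ge1}\in\{\pm1\}^{\mathbb N}$ define signs
$$
\omega_n=\begin{cases}\sigma_k,&m_k\le n<e_k,\\-1,&n\in S,\\+1,&\text{otherwise.}\end{cases}
$$
For numbers $\eta_n>0$ to be chosen, define homeomorphisms of the plane
$$
H_n(x,y)=(f_n(x)-\omega_n\eta_ny,\ \omega_nx),\qquad G_n=H_0\circ\dots\circ H_{n-1},\qquad G_0=\mathrm{id}.
$$
The *level-$n$ coordinates* of $p\in\mathbb R^2$ are $(x_n(p),y_n(p))=G_n^{-1}(p)$. Thus
$$
x_n=f_n(x_{n+1})-\omega_n\eta_ny_{n+1},\qquad y_n=\omega_nx_{n+1}. \tag{3}
$$
For numbers $\zeta_n>0$ to be chosen, and $t\in I_n$, put
$$
C_n(t)=\{p:|x_n(p)-t|\le\zeta_n,\ |y_n(p)|\le Y_n\},\qquad D_n=\bigcup_{t\in I_n}C_n(t).
$$
In level-$n$ coordinates $D_n$ is a rectangle.

Take $\zeta_0=\min\{1,\varepsilon/8\}$. Recursively choose $\eta_n$ and $\zeta_{n+1}$, independently of $\sigma$, so small that:

- **(P1)** $\eta_nY_{n+1}\le\zeta_n/10$ and $\zeta_{n+1}\le\zeta_n/10$.
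- **(P2)** If $|t-t'|\le2\zeta_{n+1}$, then $|f_{j,n+1}(t)-f_{j,n+1}(t')|\le\zeta_n/10$ for all $j\le n$.
- **(P3)** Every $C_{n+1}(t)$ has diameter less than $1/(n+1)$.

Condition (P3) can be met because the diameter of $H_n([t-\zeta_{n+1},t+\zeta_{n+1}]\times[-Y_{n+1},Y_{n+1}])$ tends to zero uniformly in $t$ as $\eta_n,\zeta_{n+1}\to0$, and there are only finitely many possibilities for $G_n$.

By (3), (P1) and (P2),
$$C_{n+1}(t)\subset\operatorname{int}C_n(f_n(t)).$$
In particular $D_{n+1}\subset\operatorname{int}D_n$. For $a=(a_n)\in X$, let $\varphi_\sigma(a)$ be the unique point of $\bigcap_nC_n(a_n)$.

The map $\varphi_\sigma$ is the uniform limit of the maps $a\mapsto G_n(a_n,0)$, so it is continuous. If $\varphi_\sigma(a)=\varphi_\sigma(a')$, then $|a_n-a_n'|\le2\zeta_n$ for all $n$, and (P2) gives $a=a'$. So $\varphi_\sigma$ is an embedding. Its image meets every $C_n(t)$, because the bonding maps are onto. Hence
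$$X_\sigma:=\varphi_\sigma(X)=\bigcap_nD_n .$$
We write $b_\sigma=\varphi_\sigma(b)$. The rectangle $D_0$ does not depend on $\sigma$.

**Lemma 4.** *The map $\sigma\mapsto\varphi_\sigma$ is continuous. If $\sigma$ and $\sigma'$ differ in finitely many places, then $\varphi_\sigma$ and $\varphi_{\sigma'}$ are strongly equivalent.*

*Proof.* For fixed $n$, the sets $C_n(t)$ depend on finitely many terms of $\sigma$, so (P3) gives continuity. If the signs $\omega_n$ for $\sigma$ and $\sigma'$ agree for $n\ge N$, then $G_N^{\sigma'}\circ(G_N^\sigma)^{-1}$ maps $C_n^\sigma(t)$ onto $C_n^{\sigma'}(t)$ for all $n\ge N$. It therefore carries $\varphi_\sigma$ to $\varphi_{\sigma'}$. ∎

A point of a plane continuum is *accessible* if it is the endpoint of a path that otherwise lies in the complement.

**Lemma 5.** *The point $b_\sigma$ is an accessible point of $X_\sigma$.*

*Proof.* Let $q_n=G_n(b_n,-Y_n)$. The level-$n$ coordinates of $q_{n+1}$ are $(b_n+\omega_n\eta_nY_{n+1},\ \omega_nb_{n+1})$. In these coordinates join $q_n$ to $q_{n+1}$ by a horizontal segment in $\partial D_n$, followed by an upward vertical segment. This path lies in $C_n(b_n)$.

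On the vertical segment $\omega_nx_{n+1}\le\omega_nb_{n+1}$. By (N3), this gives $\omega_n(f_n(x_{n+1})-b_n)\le0$. By (3), it follows that $y_{n+1}\le-Y_{n+1}$. So the path misses $\operatorname{int}D_{n+1}\supset X_\sigma$. The concatenation of these paths converges to $b_\sigma$. ∎

An *address of depth $N$* of a point $p\in D_N$ is a sequence $(p_0,\dots,p_N)$ with $p_N\in I_N$, $p\in C_N(p_N)$ and $p_n=f_n(p_{n+1})$. Then $p\in C_n(p_n)$ for all $n\le N$. Addresses need not be unique.

Addresses of $p$ and $a$ are *separated at level $j$* if $C_j(p_j)\cap C_j(a_j)=\emptyset$. They are then separated at every level $n$ with $j\le n\le N$. At these levels $a_n-p_n$ and $x_n(a)-x_n(p)$ are nonzero and have the same sign. We use two sufficient conditions.

- **(S1)** If $j\ge1$ and $|p-a|\ge2/j$, the addresses are separated at level $j$.
- **(S2)** If $|p_0-a_0|\ge\varepsilon/2$, they are separated at level $0$, and $|p-a|\ge\varepsilon/4$.

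## 4. Winding

Let $K\subset\mathbb R^2$ be a nested intersection of closed topological discs, such as an arc or $X_\sigma$. Its complement is connected. For $p\notin K$, the function $a\mapsto\arg(a-p)$ has a continuous branch on $K$, unique up to a constant. Using any such branch, define
$$W_K(p;a,a')=\arg(a-p)-\arg(a'-p)\qquad(a,a'\in K).$$
This is continuous in $p$, and $W_K(p;a,a'')=W_K(p;a,a')+W_K(p;a',a'')$. If $p$ is outside the convex hull of $K$, then $|W_K(p;a,a')|<\pi$.

Let $h$ be a homeomorphism of the plane. Put $d=1$ if it preserves orientation and $d=-1$ otherwise. The space of pairs $p\ne a$ is homotopy equivalent to a circle. On it, the circle-valued function $\arg(h(a)-h(p))-d\arg(a-p)$ has degree zero, so it has a continuous real lift $r_h(p,a)$. From the definition of $W$,
$$
W_{h(K)}(h(p);h(a),h(a'))=d\,W_K(p;a,a')+r_h(p,a)-r_h(p,a'). \tag{4}
$$
For each $\delta>0$, the function $r_h$ is bounded on pairs $p,a$ from a fixed compact set with $|p-a|\ge\delta$.

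**Lemma 6.** *Let $a,a'\in K$.*

*(a) If $a$ and $a'$ are accessible and $\delta>0$, then $W_K(p;a,a')$ is bounded as $p\notin K$ ranges over the points of a fixed compact set at distance at least $\delta$ from $a$ and $a'$.*

*(b) If each of $a,a'$ is the lowest point of $K$ on its vertical line, then $|W_K(p;a,a')|\le5\pi$ for all $p\notin K$.*

*Proof.* We may assume $a\ne a'$. In both cases there is an arc $Q$ from $a'$ to $a$ that meets $K$ only in its endpoints. We claim that
$$\Delta(p)=W_K(p;a,a')-W_Q(p;a,a')$$
satisfies $|\Delta|\le2\pi$ outside $K\cup Q$.

By (4) and the Schoenflies theorem, it suffices to prove this when $Q$ is a segment. The function $\Delta$ is locally constant with values in $2\pi\mathbb Z$, and it vanishes far away. On the open segment, $W_K(\cdot;a,a')$ is continuous and congruent to $\pi$ modulo $2\pi$, so it equals a constant $c$. The function $W_Q(\cdot;a,a')$ tends to $\pi$ on one side of the open segment and to $-\pi$ on the other.

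Since $\mathbb R^2\setminus K$ is connected, every component of $\mathbb R^2\setminus(K\cup Q)$ has a boundary point on the open segment. So $\Delta$ takes only the values $c\pm\pi$, and one of them is $0$. This proves the claim.

For a segment, $|W_Q|<\pi$. For a general arc, (4) and the Schoenflies theorem show that $W_Q$ is bounded on the set specified in (a). In (b), take $Q$ to consist of two vertical segments and a horizontal segment below $K$; then $|W_Q|\le3\pi$. This proves both assertions for $p\notin K\cup Q$. They extend to $p\in Q\setminus K$ by continuity. ∎

We now compute $w_\sigma:=W_{X_\sigma}/\pi$ from addresses. Suppose that $p$ and $a$ have addresses of depth $N$ that are separated at level $j\le N$. Call $n\in[j,N)$ a *sign change* if $a_n-p_n$ and $a_{n+1}-p_{n+1}$ have opposite signs. Put
$$T_{j,N}(p,a)=\sum_{\text{sign changes }n\in[j,N)}\omega_n .$$

**Lemma 7.** *Let $p\notin X_\sigma$ and $a,a'\in X_\sigma$.*

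*(a) If $p\notin D_N$, then $|w_\sigma(p;a,a')|\le4N+1$.*

*(b) Suppose that $p,a,a'$ have addresses of depth $N$, and that the address of $p$ is separated from the other two at level $j\le N$. Suppose also that either $p\notin D_{N+1}$, or, in level-$N$ coordinates, each of $a,a'$ is the lowest point of $X_\sigma$ on its vertical line. Then*
$$\big|w_\sigma(p;a,a')-T_{j,N}(p,a)+T_{j,N}(p,a')\big|\le4j+7 .$$

*Proof.* The map $H_n$ is rotation through $\omega_n\pi/2$, followed by
$$(x,y)\mapsto(f_n(\omega_ny)+\eta_nx,\ y).$$
This second map preserves the vertical difference of any two points. When that difference is zero, it preserves the sign of their horizontal difference. It therefore turns their difference vector through an angle in $(-\pi,\pi)$ that depends continuously on the pair. Take $r_{H_n}$ to be this angle plus $\omega_n\pi/2$. Then $|r_{H_n}|<2\pi$, and the following holds.

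$(*)$ If a difference vector has an argument $\theta$ with $|\theta-i\pi|<\pi/2$, where $i\in\mathbb Z$, then $\theta+r_{H_n}$ lies strictly between $i\pi$ and $(i+\omega_n)\pi$.

Choose arguments $\theta_n$ of the vectors $G_n^{-1}(a)-G_n^{-1}(p)$ so that
$$\theta_n=\theta_{n+1}+r_{H_n}\big(G_{n+1}^{-1}(p),G_{n+1}^{-1}(a)\big),$$
and put $\rho_N(p,a)=\theta_0-\theta_N$. Let $W^{(N)}$ denote $W_{X_\sigma}(p;a,a')$ computed in level-$N$ coordinates. By (4),
$$
\pi w_\sigma(p;a,a')=W^{(N)}+\rho_N(p,a)-\rho_N(p,a'). \tag{5}
$$
If $p\notin D_N$, then $|W^{(N)}|<\pi$, because $D_N$ is convex in these coordinates. Since $|\rho_N|\le2\pi N$, this proves (a).

Under either hypothesis of (b), we have $|W^{(N)}|\le5\pi$. In the first case this follows from $|W^{(N+1)}|<\pi$ and (4). In the second case it is Lemma 6(b).

For $j\le n\le N$, separation gives an integer $i_n$ with $|\theta_n-i_n\pi|<\pi/2$, and $(-1)^{i_n}$ is the sign of $a_n-p_n$. By $(*)$, the difference $i_n-i_{n+1}$ equals $\omega_n$ at a sign change and $0$ otherwise. Hence $i_j-i_N=T_{j,N}(p,a)$, and
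$$|\rho_N(p,a)-\pi T_{j,N}(p,a)|\le2\pi j+\pi .$$
The same estimate holds for $a'$. Now (5) gives (b). ∎

## 5. The cores

Fix $\sigma$. The *$k$-th core* is
$$E_k=E_k^\sigma=\bigcup_{t\in J}C_{m_k}(t).$$
We first show that $X_\sigma$ winds many times around every point of $E_k\setminus X_\sigma$.

**Lemma 8.** *For every $q\in E_k\setminus X_\sigma$ there are $a,a'\in X_\sigma$, both at distance at least $\varepsilon/4$ from $q$, with*
$$w_\sigma(q;a,a')\ge m_k-5s_k-10 .$$

*Proof.* Put $j=s_k$ and $N=m_k$. Give $q$ an address with $q_N\in J$. Then $q_n\in J$ for $j\le n\le N$. By (N2), choose $t\in J$ with $|f_{0,j}(t)-q_0|\ge\varepsilon/2$. By (N1), the numbers
$$a_N=(-1)^{N-j}t,\qquad a'_N=t+2(N-j)$$
belong to $I_N$, and $f_{j,N}$ maps both to $t$.

In level-$N$ coordinates, take a vertical line through a point of $X_\sigma\cap C_N(a_N)$, and let $a$ be the lowest point of $X_\sigma$ on it. Since $X_\sigma\subset D_N$, we have $a\in C_N(a_N)$. Choose $a'\in C_N(a_N')$ in the same way. Give these points the addresses ending in $a_N$ and $a_N'$. Condition (S2) gives separation from $q$ and the distance bounds.

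For the pair $(q,a)$, every $n\in[j,N)$ is a sign change, since $z=-\mathrm{id}$ on $J$. Among these indices only $n=j$ can have $\omega_n=-1$. Thus $T_{j,N}(q,a)\ge N-j-2$.

For $j<n\le N$ we have $a_n'=t+2(n-j)\ge1\ge q_n$. So the pair $(q,a')$ has at most one sign change, and $T_{j,N}(q,a')\le1$. Lemma 7(b) now gives the result. ∎

In the indecomposable case we need to control the negative signs at the indices in $S$. The next lemma shows that the region where they matter can be reached only through the preceding core.

**Lemma 9.** *Suppose that $X$ is indecomposable and $k\ge2$. Put $B_k=\bigcup_{t\in J}C_{s_k+1}(t)$. Every path in $\mathbb R^2\setminus X_\sigma$ from a point outside $D_0$ to a point of $B_k$ meets $E_{k-1}$.*

*Proof.* Let $n=s_k-1=e_{k-1}+1$ and $\kappa=\zeta_n$. By (N4) and (N1), $C_n(-1)\subset E_{k-1}$. Suppose that a path $\gamma$ as in the statement misses $C_n(-1)$.

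Work in the coordinates $(x,y)=(x_{n+1},y_{n+1})$. Here $Y_n=5$, $Y_{n+1}=7$, $\omega_n=1$ and $\omega_{n+1}=-1$. With $v$ extended by the constant $-1$, equations (3) read
$$x_n=v(x)-\eta_ny,\qquad y_n=x,\qquad x_{n+2}=-y .$$
Consider the closed set
$$\Omega=\{x_n\ge-1+\kappa,\ y\ge-7\}.$$
On $\Omega$, condition (P1) gives $v(x)\ge-1+9\kappa/10$ and $x_n\le1+\kappa/10$. Consequently
$$-1+\kappa/2<x<3-\kappa/2\quad\text{on }\Omega,$$
and $\Omega\subset D_n$. Each point of $\partial\Omega$ either has $y=-7$, or has $x_n=-1+\kappa$ and therefore belongs to $C_n(-1)$.

The endpoint of $\gamma$ lies in $D_n\setminus C_n(-1)$, so it has $x_n>-1+\kappa$. It also lies in $B_k$, so it has $y\ge-1-\kappa/100$. Hence it belongs to $\Omega$. Since $\gamma$ starts outside $\Omega$, a terminal subpath lies in $\Omega$ and starts on $\partial\Omega$, necessarily on the line $y=-7$. Therefore some subpath of $\gamma$ joins the bottom and the top of
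$$(-1+\kappa/2,\ 3-\kappa/2)\times[-7,\ -1-\kappa/10] \tag{6}$$
within that set.

Under a surjection of compact intervals, every closed subinterval is the image of a closed subinterval. Taking such preimages successively, we obtain a subcontinuum $Z\subset X$ whose projection to $I_{n+2}$ is $[1+\kappa/4,5]$. Its projection to $I_{n+1}$ is $[-1+\kappa/4,3]$.

Since $\zeta_{n+2}\le\kappa/100$, the continuum $\varphi_\sigma(Z)$ lies in the strip $-7<y<-1-\kappa/10$. Since $\zeta_{n+1}\le\kappa/10$, it contains a point with $x<-1+\kappa/2$ and a point with $x>3-\kappa/2$. A path joining the bottom and the top of (6) separates these two points in the strip. So $\gamma$ meets $\varphi_\sigma(Z)\subset X_\sigma$, a contradiction. ∎

The main estimate is one-sided.

**Lemma 10.** *Suppose that $\sigma_k=+1$. Let $p$ be joined to a point outside $D_0$ by a path that misses $X_\sigma$ and every $E_i$ with $i>k$. If $a\in X_\sigma$, and both $|p-a|$ and $|p-b_\sigma|$ are at least $2/s_k$, then*
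$$w_\sigma(p;a,b_\sigma)\ge-4s_k-15 .$$

*Proof.* Put $j=s_k+1$. If $p\notin D_j$, use Lemma 7(a). Otherwise let $N\ge j$ be maximal with $p\in D_N$. Choose addresses of depth $N$ for $p$ and $a$, and use $(b_0,\dots,b_N)$ for $b_\sigma$. By (S1), the address of $p$ is separated from the other two at level $j$.

We claim that *if $j\le n<N$, $\omega_n=-1$ and $n\ne s_{k+1}$, then $p_{n+1}$ is a right minimum of $f_n$.* There are two possibilities.

- Suppose $m_i\le n<e_i$. Since $n\ge j$ and $\sigma_k=+1$, we have $i>k$. Thus $p\notin E_i$, so $p_{m_i}\notin J$. As $z(J)=z([-3,3])=J$, it follows that $p_n\notin J$ and $|p_{n+1}|>3$.
- Suppose $n=s_i\in S$. Then $i\ge k+2$, so the path misses $E_{i-1}$. By Lemma 9, $p\notin B_i$. Hence $p_{n+1}\in(1,5]$.

In both cases $p_{n+1}$ is a right minimum of $z$, which proves the claim.

The sign changes of $(p,a)$ alternate between two types. Let $r$ be the number of the type
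$$a_{n+1}>p_{n+1},\qquad a_n<p_n .$$
At such a sign change $p_{n+1}$ is not a right minimum of $f_n$. By the claim, all but at most one of them have $\omega_n=+1$. There are at most $r+1$ sign changes of the other type. Therefore
$$T_{j,N}(p,a)\ge(r-2)-(r+1)=-3 .$$

For $(p,b_\sigma)$, a sign change with $b_{n+1}>p_{n+1}$ and $b_n<p_n$ shows that $b_{n+1}$ is not a left maximum. By (N3), it has $n\in S$, and hence $\omega_n=-1$. Alternation now gives $T_{j,N}(p,b_\sigma)\le1$.

By Lemma 7(b), $w_\sigma(p;a,b_\sigma)\ge-4-(4j+7)=-4s_k-15$. ∎

## 6. Recovering the signs

**Proposition 11.** *Let $h$ be a homeomorphism of the plane with $h(X_\sigma)=X_{\sigma'}$. Put $d=1$ if $h$ preserves orientation and $d=-1$ otherwise. Then for all sufficiently large $k$,*
$$\sigma'_k=+1\ \Longrightarrow\ \sigma_k=d .$$

*Proof.* Let $b^*=h^{-1}(b_{\sigma'})$. By Lemma 5, both $b_\sigma$ and $b^*$ are accessible points of $X_\sigma$.

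Let $\Lambda=D_0\cup h^{-1}(D_0)$. Choose $\delta\in(0,\varepsilon/8]$ such that, for $p,a\in\Lambda$, if one of $|p-a|$ and $|h(p)-h(a)|$ is at least $\varepsilon/8$, then both are at least $\delta$. By (4) and Lemma 6(a), there is a constant $M$ such that for $q\in\Lambda\setminus X_\sigma$ and $a,a'\in X_\sigma$,
$$
\big|w_{\sigma'}(h(q);h(a),h(a'))-d\,w_\sigma(q;a,a')\big|\le M\quad\text{if }|q-a|,|q-a'|\ge\delta, \tag{7}
$$
$$
|w_\sigma(q;b_\sigma,b^*)|\le M\quad\text{if }|q-b_\sigma|,|q-b^*|\ge\delta. \tag{8}
$$

Since $m_k/s_k\to\infty$ and $e_k/m_k\to\infty$, all large $k$ satisfy $2/s_k\le\delta$ and
$$m_i-5s_i-10>4s_i+M\quad\text{for all }i>k, \tag{9}$$
$$e_k-5m_k-7-2M>4s_k+15. \tag{10}$$
Suppose that such a $k$ has $\sigma_k'=+1$ and $\sigma_k=-d$. Put $N=e_k$.

**Step 1: a point with large winding.** The interval $f_{0,N}(J)=f_{0,s_k}(J)$ has length at least $\varepsilon$. So there is $t\in J$ for which $f_{0,N}(t)$ is at distance at least $\varepsilon/4$ from both $x_0(b_\sigma)$ and $x_0(b^*)$. Let
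$$p=G_N^\sigma(t,-Y_N)\in\partial D_N^\sigma,$$
with the address ending in $t$. Then $p\notin D_{N+1}^\sigma$, and $p$ is at distance at least $\varepsilon/8$ from $b_\sigma$ and $b^*$.

Choose $a\in X_\sigma$ with an address satisfying $a_N\in J$ and $|a_0-p_0|\ge\varepsilon/2$. By (S2), $|p-a|\ge\varepsilon/4$. By (S1), the address of $p$ is separated at level $m_k$ from those of $a$ and $b_\sigma$.

Every $n\in[m_k,e_k)$ is a sign change for $(p,a)$. None is a sign change for $(p,b_\sigma)$, because at these indices $b_{n+1}$ is both a left maximum and a right minimum. Lemma 7(b) gives
$$|w_\sigma(p;a,b_\sigma)-\sigma_k(e_k-m_k)|\le4m_k+7 .$$
Using (7), (8), (10) and $d\sigma_k=-1$, we obtain
$$
\begin{aligned}
w_{\sigma'}(h(p);h(a),b_{\sigma'})
&\le d\,w_\sigma(p;a,b^*)+M\\
&\le d\,w_\sigma(p;a,b_\sigma)+2M\\
&\le-e_k+5m_k+7+2M\ <\ -4s_k-15 .
\end{aligned} \tag{11}
$$

**Step 2: the point $h(p)$ can be reached without entering later cores.** The ray
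$$\Gamma=G_N^\sigma\big(\{t\}\times(-\infty,-Y_N]\big)$$
runs from $p$ to infinity and misses $D_{N+1}^\sigma$. By Lemma 7(a),
$$|w_\sigma(q;c,c')|\le4N+5\le4s_{k+1}\qquad(q\in\Gamma,\ \ c,c'\in X_\sigma).$$

Suppose that $h(q)\in E_i^{\sigma'}$ for some $q\in\Gamma$ and $i>k$. Then $q\in\Lambda\setminus X_\sigma$. Lemma 8 gives $c,c'\in X_\sigma$ such that $h(c)$ and $h(c')$ are at distance at least $\varepsilon/4$ from $h(q)$, and
$$w_{\sigma'}(h(q);h(c),h(c'))\ge m_i-5s_i-10 .$$
By (7), the left side is at most $4s_{k+1}+M\le4s_i+M$. This contradicts (9).

Thus $h(\Gamma)$ misses $X_{\sigma'}$ and every $E_i^{\sigma'}$ with $i>k$. It is unbounded, so it contains a path from $h(p)$ to a point outside $D_0$. Also, $h(p)$ is at distance at least $\delta\ge2/s_k$ from $h(a)$ and $b_{\sigma'}$. Since $\sigma_k'=+1$, Lemma 10 gives
$$w_{\sigma'}(h(p);h(a),b_{\sigma'})\ge-4s_k-15,$$
contradicting (11). ∎

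**Proof of Theorem 1.** For $\xi\in\{0,1\}^{\mathbb N}$ define $\sigma=\sigma(\xi)$ by $\sigma_{2i-1}=+1$ and $\sigma_{2i}=(-1)^{\xi_i}$. Put $\Phi_\xi=\varphi_{\sigma(\xi)}$. Lemma 4 gives continuity and shows that condition 1 implies condition 2. Condition 2 trivially implies condition 3.

Suppose that a homeomorphism $h$ of the plane maps $\Phi_\xi(X)$ onto $\Phi_{\xi'}(X)$, and write $\sigma=\sigma(\xi)$ and $\sigma'=\sigma(\xi')$. Proposition 11, applied at a large odd index, gives $d=1$. So $h$ preserves orientation. Applying the proposition to both $h$ and $h^{-1}$ shows that, for all large $k$, $\sigma_k=+1$ if and only if $\sigma_k'=+1$. Hence $\xi$ and $\xi'$ differ in finitely many places. ∎
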